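\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Ft}{\mathbb F_2}
\newcommand{\del}{\partial}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\begin{document}
\title{Casson's obstruction in the interior\\ of a contractible 4-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By an argument of Casson, a compact contractible 4-manifold $W$ whose
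boundary is not $S^3$ needs 1-handles. Po\'enaru's conjecture predicts that
its interior needs them too. We prove that, however the interior is built
from $W$ by attaching handles of index at least two, every finite stage
still needs 1-handles. The proof rests on a Gerstenhaber--Rothaus theorem
for complements of slice disks, with no assumption on their presentations.
We do not settle the conjecture in general. We show that a counterexample
whose boundary has an aspherical summand would give a finitely generated
torsion-free counterexample to the Osin--Thom conjecture.
\end{abstract}

Turning a handle decomposition upside down, Casson saw that a compact
contractible 4-manifold without 1-handles gives a way of killing the
fundamental group of its boundary by adding as many generators as relations.
The degree argument of Gerstenhaber and Rothaus forbids this as soon as that
group has a non-trivial unitary representation.

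For the interior of the manifold the count breaks down. A finite stage of an
infinite decomposition usually has second homology, and each class
contributes one relation too many. Funar and Gadgil proposed to compensate
with the first homology of the boundary of that stage. They succeeded when
this homology comes from a free factor in a quotient of the fundamental
group, and reduced the general case to a conjecture on homology boundary
links.

Here we look for the missing parameters in a representation variety rather
than in a free factor. Homology alone makes this variety smooth, of the
required dimension, at one point. Real algebraic geometry then extends the
germ to a cycle modulo 2. When the second homology is carried by disks
attached to the compact manifold, this cycle has degree one, and it can take
the place of the product of unitary groups in Casson's argument.

This proves a case of Po\'enaru's conjecture and falls short of the whole.
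For an arbitrary decomposition we cannot compute the degree, and we obtain
only necessary conditions.

\tableofcontents

\section{Statements of the results}

\begin{definition}
A smooth manifold is \emph{geometrically simply connected} (\emph{g.s.c.})
if it has a proper handle decomposition with no handles of index one.
\end{definition}

Throughout, $W$ is a compact contractible 4-manifold, and
\[
Y=\del W,\qquad G=\pi_1(Y),\qquad W^+=W\cup Y\times[0,\infty).
\]
Thus $Y$ is a homology sphere, $G$ is perfect, and $W^+$ is a copy of the
interior of $W$. We write $W_T=W\cup Y\times[0,T]$. The following is recorded
in \cite{FG}.

\begin{conjecture}[Po\'enaru]\label{po}
If $W^+$ is g.s.c., then so is $W$.
\end{conjecture}

By geometrization $G$ is residually finite (see \cite{AFW}), so if $G\neq1$
it has a non-trivial representation in some $U(n)$. Casson's argument
\cite[Section 6]{FG} then shows that $W$ is not g.s.c. Hence for $G\neq 1$
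the conjecture says that $W^+$ is never g.s.c.

The direct way to look for a counterexample is to enlarge $W$ inside its
collar by 2-handles and 3-handles until the 1-handles can be cancelled,
leaving the new homology to be killed later. Our main result says that this
never works.

\begin{theorem}\label{main}
Assume $G\neq1$. Let $K$ be obtained from $W$ by adding a collar and
finitely many handles of index at least two. If the inclusion
$W\subset W^+$ extends to a topological embedding of $K$, then $K$ is not
g.s.c.
\end{theorem}

Only the cores of the 2-handles matter. A \emph{system of flat disks} will
mean finitely many disjoint, locally flat, properly embedded disks in
$Y\times[0,\infty)$. Each of them is closed up in $W$ to a 2-cycle.

\begin{theorem}\label{disks}
Assume $G\neq1$. Let $K$ be a compact connected smooth 4-manifold,
topologically embedded in $W^+$, with $W\subset\inte K$. If $H_2(K;\Ft)$ is
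spanned by a system of flat disks lying in $\inte K$, then $K$ is not g.s.c.
\end{theorem}

\begin{remark}
There is no bound on the rank of $H_2(K)$. The disks need not be ribbon, and
they need not be smooth for the product structure of the collar. So the
theorems also apply to the exotic smoothings of $W^+$.
\end{remark}

The proofs go through the following class of groups.

\begin{definition}\label{slicetype}
Let $H$ be a finitely presented group with a retraction onto a subgroup $A$,
and let $N$ be the kernel of the retraction. We say that $H$ is \emph{of
slice type over $A$} if there are $m_1,\dots,m_b\in N$ such that:
\begin{enumerate}
\item[(S1)] $N$ is the normal closure of $m_1,\dots,m_b$ in $H$;
\item[(S2)] their classes are a basis of the $\Z A$-module $H_1(N)$;
\item[(S3)] $H_2(N)=0$.
\end{enumerate}
\end{definition}

The model is $A*F_b$, where $F_b$ is free of rank $b$.

\begin{theorem}\label{equations}
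Let $H$ be of slice type over $A$, and let $w_1,\dots,w_k\in H*F_r$ have
linearly independent classes in $H_1(H*F_r;\Ft)/H_1(A;\Ft)$. Then every
representation $A\to U(n)$ extends to $(H*F_r)/\ncl{w_1,\dots,w_k}$.
\end{theorem}

\begin{remark}
For $H=A$ this is due to Gerstenhaber and Rothaus \cite{GR}. Their theorem
was applied to ribbon concordance by Gordon \cite{Go} and to ribbon homology
cobordisms in \cite{DLVW}, and Agol \cite{Ag} combined it with the real
algebraic geometry of representation varieties. These applications use the
absence of 3-handles to get a non-singular system of equations.

The recent preprints \cite{OA1,OA2} solve non-singular systems over arbitrary
groups. They do not give Theorem \ref{equations}, because $H$ is not assumed
to have a non-singular presentation over $A$. In the complement of a slice
disk every 3-handle comes with a surplus relation. Homological redundancy of
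a relation does not in general allow one to remove it, as the failure of
Wall's D(2) problem shows (see \cite{Iv}).
\end{remark}

Here is a 3-dimensional consequence.

\begin{corollary}\label{links}
Let $\Sigma\neq S^3$ be a homology 3-sphere, and let $L\subset\Sigma\times0$
be a link of $b$ components which bounds disjoint locally flat disks in
$\Sigma\times[0,1)$. Then the fundamental group of the zero surgery on $L$ is
not normally generated by $b$ elements. In particular this manifold is not
a surgery on a link of $b$ components in $S^3$.
\end{corollary}

Consider now an arbitrary proper handle decomposition of $W^+$ without
1-handles. Let $K_i$ be its finite stages, with the compact components of
their complements filled in, and put $M_i=\del K_i$. For large $i$ the
projection of the collar onto $Y$ induces $\phi_i:\pi_1(M_i)\to G$.

\begin{theorem}\label{levels}
Assume $G\neq1$ and that such a decomposition exists. For all large $i$:
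\begin{enumerate}
\item no homomorphism from $\pi_1(M_i)$ to a group of slice type over $G$ is
injective on $H_1(\,\cdot\,;\Ft)$ and has normally generating image;
\item $\ker\phi_i$ is not the normal closure of $b_1(M_i)$ elements of
$\pi_1(M_i)$.
\end{enumerate}
\end{theorem}

\begin{remark}
The closest earlier results are those of Funar and Gadgil
\cite[Sections 6 and 7]{FG}; see also \cite{Ga}. They exclude levels which
are homology spheres, and levels whose second homology is carried by disjoint
surfaces with trivial image in $G$. These correspond to the targets $G$ and
$G*F_b$ in the first assertion.
\end{remark}

Osin and Thom \cite{OT} conjectured that the first $\ell^2$-Betti number of a
non-trivial torsion-free group is at most its normal rank minus one. The
normal rank is the least number of normal generators. Fisher and Lodha
\cite{FL} gave counterexamples which are not finitely generated, and ask
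whether the finitely generated case holds.

\begin{theorem}\label{ot}
Suppose that $Y$ has an aspherical prime summand and that $W^+$ is g.s.c.
Then there is a non-trivial finitely generated torsion-free group whose first
$\ell^2$-Betti number is at least its normal rank. Hence the finitely
generated case of the Osin--Thom conjecture implies Conjecture \ref{po} for
all such $W$.
\end{theorem}

\begin{remark}
We prove nothing when $Y=S^3$. Homotopy 4-spheres which are not g.s.c.\ have
recently been announced (see the account in \cite{CC}), and it would be
interesting to know whether they become g.s.c.\ when a point is removed.
\end{remark}

\subsection*{Outline of the paper}

Section 2 proves Theorem \ref{equations}. Section 3 applies it to disks in
the collar and proves Theorems \ref{main} and \ref{disks} and Corollary
\ref{links}. Section 4 treats arbitrary decompositions.

\section{Equations over groups of slice type}

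Fix $H$, $A$, $N$ and $m_1,\dots,m_b$ as in Definition \ref{slicetype}, and a
representation $\rho:A\to U(n)$.

\subsection{Algebraic preliminaries}

We first divide the relations of $H$ into a system which can be solved and a
remainder. The division is borrowed from Levine's work on algebraic closures
\cite{Le}.

Choose $x_1,\dots,x_s\in N$ so that $A$, the $m_i$ and the $x_j$ generate
$H$. Let $\Phi$ be the free product of $A$ with the free group on letters
$m_1,\dots,m_b,x_1,\dots,x_s$. By (S1), for each $j$ there is $v_j\in\Phi$
which is a product of conjugates of the $m_i^{\pm1}$ and equals $x_j$ in $H$.
Set
\[
H'=\Phi/\ncl{x_1^{-1}v_1,\dots,x_s^{-1}v_s},\qquad
N'=\ker(H'\to A),\qquad R=\ker(H'\to H).
\]

\begin{lemma}\label{invisible}
There are elements $c_1,\dots,c_p$ which normally generate $R$ in $H'$, a
finite set $S\subset N'$ and an integer $\ell$, such that each $c_i$ is a
product of at most $\ell$ conjugates of elements $[c_j,y]^{\pm1}$ with
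$y\in S$.
\end{lemma}

\begin{proof}
We have $H'=N'\rtimes A$, and $N'$ is the normal closure of the $m_i$. So the
$m_i$ generate $H_1(N')$ over $\Z A$. By (S2) their images in $H_1(N)$ are a
basis, hence $H_1(N')\to H_1(N)$ is an isomorphism. The exact sequence of
Stallings \cite{St},
\[
H_2(N)\to R/[R,N']\to H_1(N')\to H_1(N),
\]
together with (S3), gives $R=[R,N']$.

The group $A$ is finitely generated, being a retract of $H$, and therefore so
is $H'$. Since $H$ is finitely presented, $R$ is the normal closure of
finitely many elements $c_j$. Modulo the normal closure of all $[c_j,y]$ with
$y\in N'$, each $c_j$ centralizes the normal subgroup $N'$, and so do its
conjugates. This normal closure therefore contains $[R,N']=R$. Express each
$c_i$ accordingly.
\end{proof}

\subsection{The representation variety near the retraction}

Let $X$ and $X'$ be the sets of representations in $U(n)$, of $H$ and $H'$
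respectively, which restrict to $\rho$ on $A$. Recording the images of the
$m_i$ and the $x_j$ makes them compact real algebraic sets,
\[
X\subset X'=\{(m,x)\in U(n)^b\times U(n)^s:\ x_j=v_j(m,x)\text{ for all }j\}.
\]
Let $\mu(m,x)=m$. The point $o=(1,1)$ is the composite of the retraction with
$\rho$, and so belongs to $X$.

\begin{lemma}\label{local}
The point $o$ is the only point of $X$ with $\mu=1$. Moreover $\mu$ maps a
neighborhood of $o$ in $X$ homeomorphically onto a neighborhood of $1$ in
$U(n)^b$.
\end{lemma}

\begin{proof}
As $v_j$ is a product of conjugates of the $m_i^{\pm1}$, we have $v_j(1,x)=1$
for every $x$. This proves the first assertion. It also shows that the
derivative of $(x_j^{-1}v_j(m,x))_j$ in the variables $x$ is invertible at
$o$. The implicit function theorem gives the second assertion for $X'$.

It remains to see that $X=X'$ near $o$. For $\sigma\in X'$ put, in the
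operator norm,
\[
\delta(\sigma)=\max_i\|\sigma(c_i)-1\|,\qquad
\varepsilon(\sigma)=\max_{y\in S}\|\sigma(y)-1\|.
\]
On $U(n)$ the function $\|g-1\|$ is subadditive and invariant under
conjugation and inversion, and
$\|[g,h]-1\|\le2\|g-1\|\,\|h-1\|$. By Lemma \ref{invisible},
\[
\delta(\sigma)\le 2\ell\,\varepsilon(\sigma)\,\delta(\sigma).
\]
The function $\varepsilon$ is continuous, and $\varepsilon(o)=0$ because
$S\subset N'$. Hence $\delta$ vanishes near $o$, and there $\sigma$ factors
through $H$.
\end{proof}

\subsection{The fundamental class}

We use two facts of real algebraic geometry.
\begin{itemize}
\item The dimension of a semialgebraic set is preserved by semialgebraic
bijections, and equals that of its Zariski closure
\cite[Section 2.8]{BCR}.
\item In a semialgebraic triangulation of a compact real algebraic set of
dimension $d$, the sum of all the $d$-simplices is a cycle modulo 2. This is
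due to Borel and Haefliger \cite{BH}; see \cite[Section 11.3]{BCR}. The set
may be singular.
\end{itemize}

\begin{proposition}\label{degree}
Let $d=bn^2$. Then $\mu_*:H_d(X;\Ft)\to H_d(U(n)^b;\Ft)$ is non-zero.
\end{proposition}

\begin{proof}
Let $\Omega$ be the intersection of $X$ with a small open Euclidean ball
about $o$. By Lemma \ref{local}, $\mu$ maps $\Omega$ homeomorphically onto an
open subset of $U(n)^b$. So $\Omega$ is a topological $d$-manifold and a
semialgebraic set of dimension $d$. Its Zariski closure $Z$ is a compact real
algebraic set of dimension $d$. Since $\Omega\subset Z\subset X$, the set
$\Omega$ is open in $Z$.

Let $[Z]\in H_d(Z;\Ft)$ be the sum of the $d$-simplices. For $z\in\Omega$ its
image in $H_d(Z,Z-z;\Ft)=\Ft$ is a locally constant function of $z$. It is
non-zero at the interior points of $d$-simplices, and these are dense in
$\Omega$. Hence it is non-zero at $o$.

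By Lemma \ref{local}, $\mu$ is a map of pairs
$(Z,Z-o)\to(U(n)^b,U(n)^b-1)$, and by excision it induces an isomorphism on
homology. Therefore $\mu_*[Z]\neq0$.
\end{proof}

\subsection{Proof of Theorem \ref{equations}}

From here on we follow \cite{GR}. Coefficients are in $\Ft$. The space
$\widehat X=X\times U(n)^r$ consists of the extensions of $\rho$ to $H*F_r$.
For $h\in H*F_r$ let $e_h:\widehat X\to U(n)$ be evaluation at $h$.

The ring $H^*(U(n))$ is an exterior algebra on primitive classes
$u_1,\dots,u_n$. Put $\theta_a(h)=e_h^*u_a$. Primitivity gives
$\theta_a(hh')=\theta_a(h)+\theta_a(h')$. For $h\in A$ the map $e_h$ is
constant, so $\theta_a(h)=0$. Thus $\theta_a$ is a linear map on
\[
B=H_1(H*F_r)/H_1(A).
\]
By (S2), $B$ has dimension $q=b+r$. Its standard basis consists of the $m_i$
and the generators of $F_r$.

Since $\theta_a(h)^2=e_h^*(u_a^2)=0$, the product
$\theta_a(h_1)\cdots\theta_a(h_q)$ is an alternating multilinear function on
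$B$. Over $\Ft$ such a function takes the same value on all bases. The same
is then true of
\[
\Theta(h_1,\dots,h_q)=\prod_{a=1}^n\theta_a(h_1)\cdots\theta_a(h_q),
\]
which is the pull-back of the top class of $U(n)^q$ by
$(e_{h_1},\dots,e_{h_q})$. For the standard basis this map is
$\mu\times\mathrm{id}$, so $\Theta\neq0$ by Proposition \ref{degree}.

Complete $w_1,\dots,w_k$ to a basis $w_1,\dots,w_q$ of $B$. The map
$(e_{w_1},\dots,e_{w_q})$ is non-zero on the top class of the closed
connected manifold $U(n)^q$, and hence is onto. A preimage of $(1,\dots,1)$
is the required extension. \qed

\begin{remark}
The homological conditions cannot simply be dropped. Let $A$ be perfect and
normally generated by $g$. Then $A\times\langle t\rangle$ satisfies (S1), but
it is normally generated by $gt$.
\end{remark}

\section{Disks in the collar}

\subsection{The group of the complement}

Locally flat disks have product neighborhoods $D^2\times D^2$
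\cite[Section 9.3]{FQ}. Their \emph{exterior} is the closure of the
complement of small such neighborhoods.

\begin{lemma}\label{exterior}
Let $\Sigma$ be a closed connected 3-manifold. Let $E$ be the exterior in
$\Sigma\times[0,T]$ of $b$ disjoint, locally flat, properly embedded disks
with boundary in $\Sigma\times0$. Then $\pi_1(E)$ is of slice type over
$A=\pi_1(\Sigma\times T)$, the elements $m_i$ being meridians.
\end{lemma}

\begin{proof}
The group $\pi_1(E)$ is finitely presented since $E$ is a compact manifold.
Projection onto $\Sigma$ gives the retraction, and (S1) follows from van
Kampen's theorem.

Let $\widetilde\Sigma$ be the universal cover and $\widetilde E$ the preimage
of $E$ in $\widetilde\Sigma\times[0,T]$, so that $\pi_1(\widetilde E)=N$. By
excision, $H_*(\widetilde\Sigma\times[0,T],\widetilde E)$ is concentrated in
degree 2, where it is free over $\Z A$ on the $b$ meridian disks. The map
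$H_*(\widetilde E)\to H_*(\widetilde\Sigma\times[0,T])$ is onto, because
$\widetilde E$ contains $\widetilde\Sigma\times T$. The exact sequence of the
pair now gives (S2). It also shows that $H_2(\widetilde E)$ comes from
$\widetilde\Sigma\times T$. This space is simply connected, so
$H_2(\widetilde E)$ is spherical, and $H_2(N)=0$ by Hopf's theorem.
\end{proof}

\subsection{Turning the handles upside down}

The next lemma is Casson's count, in the presence of second homology.

\begin{lemma}\label{count}
Let $K$ be a compact connected g.s.c.\ 4-manifold with non-empty boundary,
whose intersection form vanishes modulo 2. Let $f:\del K\to E$ be a map to a
connected manifold or complex which is injective on $H_1(\,\cdot\,;\Ft)$.
Then
\[
\pi_1(E\cup_fK)=(\pi_1(E)*F_r)/\ncl{w_1,\dots,w_k},
\]
where the $w_i$ are linearly independent in $H_1(\pi_1(E)*F_r;\Ft)$.
\end{lemma}

\begin{proof}
A decomposition of $K$ without 1-handles has a single 0-handle. Its dual
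builds $K$ from $\del K$ by handles of index at most two and one 4-handle.
Thus, up to homotopy, the connected space $P=E\cup_fK$ is obtained from
$P^1=E\vee\bigvee_rS^1$ by attaching 2-cells along some $w_1,\dots,w_k$, and
then a 4-cell.

Take coefficients in $\Ft$. The boundary map $H_2(P,E)\to H_1(E)$ is the
composite
\[
H_2(K,\del K)\to H_1(\del K)\to H_1(E).
\]
The first arrow is injective because the intersection form vanishes, and the
second by hypothesis. Hence $H_2(E)\to H_2(P)$ is onto, and so is
$H_2(P^1)\to H_2(P)$. It follows that $\Ft^k=H_2(P,P^1)\to H_1(P^1)$ is
injective, which is the assertion.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{disks}}

\begin{proof}[Proof of Theorem \ref{disks}]
Suppose that $K$ is g.s.c. After removing a thin collar from $K$ we may
assume that $\del K$ is bicollared in $W^+$. Choose $T$ with
$K\subset\inte W_T$, and put $V=W_T-\inte K$. Let $K'\subset\inte K$ be the
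union of $W$ with small product neighborhoods of the disks, and put
$E=W_T-\inte K'$. Then $E$ is the exterior of the disks in $Y\times[0,T]$,
and $V\subset E$.

We claim that the inclusion $f:\del K\to E$ is injective on $H_1$, with
coefficients in $\Ft$. Since $W_T$ is contractible and $H_1(K)=0$, the
Mayer--Vietoris sequence gives $H_1(\del K)\cong H_1(V)$. Duality gives
isomorphisms
\[
H_1(V)\cong H_2(W_T,V)\cong H^2(K),\qquad
H_1(E)\cong H_2(W_T,E)\cong H^2(K'),
\]
under which $H_1(V)\to H_1(E)$ becomes restriction. By hypothesis
$H_2(K')\to H_2(K)$ is onto, so restriction is injective. This proves the
claim.

The intersection form of $K$ vanishes, as $K$ lies in a contractible
manifold. So Lemma \ref{count} applies to the abstract union $P=E\cup_fK$. By
Lemma \ref{exterior}, $\pi_1(E)$ is of slice type over the perfect group
$G=\pi_1(Y\times T)$. By Theorem \ref{equations}, a non-trivial unitary
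representation of $G$ extends to $\pi_1(P)$.

On the other hand the inclusion $Y\times T\to P$ factors through
$V\cup_{\del K}K=W_T$, which is simply connected. Hence $G\to\pi_1(P)$ is
trivial, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Arrange the handles of $K-\inte W$ by index, with the 2-handles attached
simultaneously. Their cores, extended through the added collar down to $Y$,
form a system of flat disks in $\inte K$. There are no 1-handles relative to
$W$, so these disks span $H_2(K,W;\Ft)\cong H_2(K;\Ft)$. Apply Theorem
\ref{disks}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{links}]
Let $E$ be the exterior of the disks and $H=\pi_1(E)$. The zero surgery $M$
is a component of $\del E$. The image of $\pi_1(M)$ in $H$ contains
conjugates of the meridians and projects onto $\pi_1(\Sigma)$. So it normally
generates $H$.

If $b$ elements normally generated $\pi_1(M)$, their images would normally
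generate $H$, and so would form a basis of $H_1(H;\Ft)=\Ft^b$. By Lemma
\ref{exterior} and Theorem \ref{equations}, a non-trivial unitary
representation of $\pi_1(\Sigma)$ would then factor through the trivial
group. For the last assertion, the group of a surgery on a link in $S^3$ is
normally generated by one meridian for each component.
\end{proof}

\section{Arbitrary decompositions without 1-handles}

\subsection{The complement of a finite stage}

Suppose that $W^+$ is g.s.c. It is then exhausted by compact connected
submanifolds $K_i$, with $K_0$ a ball, each obtained from the previous one by
adding a collar and handles of index at least two. A compact component of
$W^+-\inte K_i$ is built by finitely many later handles. We add these
components to $K_i$ and pass to a subsequence. The description of the
exhaustion is unchanged, and now $V_i=W^+-\inte K_i$ is connected.

The manifold $V_i$ is built from $M_i=\del K_i$ by handles of index at least
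two. So $M_i$ is connected and $\pi_1(M_i)\to\pi_1(V_i)$ is onto.

Choose $j$ and $T_0$ with $W\subset\inte K_j$ and $K_j\subset\inte W_{T_0}$.
Call $i$ \emph{large} if $W_{T_0}\subset\inte K_i$. Fix a large $i$ and a
number $T$ with $K_i\subset\inte W_T$. Put
\[
V=V_i\cap W_T,\qquad H=\pi_1(V),\qquad b=b_1(M_i),
\]
and identify $Y$ with $Y\times T$. The compact manifold $V$ is a deformation
retract of $V_i$, and projection retracts $H$ onto $G$. As in the proof of
Theorem \ref{disks},
\[
H_1(M_i)\cong H_1(V)\cong H^2(K_i)\cong\Z^b .
\]
Hence $\chi(K_i)=1+b$ and $\chi(V,Y)=\chi(V)=-b$.

\begin{lemma}\label{vanishing}
The groups $H_p(V,Y;\mathcal L)$ vanish for $p=0$ and for $p\ge3$, for every
$H$-module $\mathcal L$. They vanish for $p=2$ when the action of $H$ factors
through $G$.
\end{lemma}

\begin{proof}
The case $p=0$ is connectedness. For $p\geq3$, duality identifies the group
with $H^{4-p}(V_i,M_i;\mathcal L)$. This vanishes because the pair has no
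cells of dimension 0 or 1.

A $G$-module defines a local system on $V_j$. The map
$H_2(V_i,Y;\mathcal L)\to H_2(V_j,Y;\mathcal L)$ is zero, because
$V_i\subset Y\times[T_0,\infty)\subset V_j$. It is also injective: $V_j$ is
obtained from $V_i$ by attaching handles of index at most two, so
$H_3(V_j,V_i;\mathcal L)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{levels}]
(1) Let $\psi:\pi_1(M_i)\to\overline H$ be such a homomorphism, and realize
it by a map $f$ from $M_i$ to $E=K(\overline H,1)$. Since $K_i$ is simply
connected and the image of $\psi$ normally generates, $E\cup_fK_i$ is simply
connected. This contradicts Lemma \ref{count} and Theorem \ref{equations}.

(2) Let $N=\ker(H\to G)$. It is the image of $\ker\phi_i$. Suppose that
$\ker\phi_i$, and hence $N$, is the normal closure of $b$ elements. We show
that $H$ is of slice type over $G$, contradicting (1).

Let $\widetilde V$ be the cover of $V$ with fundamental group $N$. By Lemma
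\ref{vanishing}, $H_2(\widetilde V)$ comes from the universal cover of $Y$.
So it is spherical, and $H_2(N)=0$.

Let $C$ be a finite free $\Z G$-complex computing the homology of $(V,Y)$.
Its only homology is $H_1(C)=H_1(N)$. The surjection $C_1\to C_0$ splits, and
\[
\cdots\to C_3\to C_2\to\ker(C_1\to C_0)
\]
is a finite resolution of $H_1(N)$ by stably free modules. By Lemma
\ref{vanishing},
\[
\operatorname{Tor}_1(\mathcal L,H_1(N))=H_2(V,Y;\mathcal L)=0
\]
for every $G$-module $\mathcal L$. So $H_1(N)$ is flat and finitely
presented, hence projective. The resolution therefore splits, and
$H_1(N)\oplus\Z G^a\cong\Z G^{a+b}$ for some $a$.

The $b$ normal generators give a surjection $\Z G^b\to H_1(N)$. Adding
$\Z G^a$ to both sides gives a surjective endomorphism of $\Z G^{a+b}$. It is
injective over every finite quotient of $G$, and hence injective by residual
finiteness. So the generators are a basis, which is (S2).
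\end{proof}

\subsection{The first $\ell^2$-Betti number}

We use the dimension theory of modules over the group von Neumann algebra
$\mathcal N\Gamma$, as in \cite[Chapter 6]{Lu}. Dimension is additive on
exact sequences, and $\beta_1^{(2)}(\Gamma)=\dim H_1(\Gamma;\mathcal N\Gamma)$.
The argument is modeled on the way the conjectured inequality is applied to
the Kervaire and Whitehead problems in \cite{OT}.

\begin{proof}[Proof of Theorem \ref{ot}]
The aspherical summand gives an infinite torsion-free quotient $Q$ of $G$.
Let $J$ be the kernel of $H\to G\to Q$. Let $P$ be generated by all the
subgroups of $J$ whose abelianization is a torsion group. Then $P$ is normal
in $H$, and $H_1(P;\Q)=0$. The preimage in $J$ of a finite subgroup of $J/P$
has torsion abelianization, and so equals $P$. Hence $J/P$ is torsion-free.
It follows that $\Gamma=H/P$ is infinite, finitely generated and
torsion-free.

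Take homology with coefficients in $\mathcal N\Gamma$. By Lemma
\ref{vanishing},
\[
\dim H_1(V,Y)-\dim H_2(V,Y)=-\chi(V,Y)=b.
\]
The image of $G$ in $\Gamma$ is infinite, so $\dim H_0(Y)=0$. The exact
sequence $H_1(V)\to H_1(V,Y)\to H_0(Y)$ then gives $\dim H_1(V)\ge b$. Since
$H_1(P;\Q)=0$, the five-term exact sequence identifies $H_1(V)=H_1(H)$ with
$H_1(\Gamma)$. Therefore $\beta_1^{(2)}(\Gamma)\ge b$.

Apply Lemma \ref{count} to $V\cup K_i=W_T$. For some $r$, the group $H*F_r$
is normally generated by elements which are independent in
$H_1(H*F_r;\Ft)=\Ft^{b+r}$. So its torsion-free quotient $\Gamma*F_r$ has
normal rank at most $b+r$. As $\Gamma$ is infinite,
\[
\beta_1^{(2)}(\Gamma*F_r)=\beta_1^{(2)}(\Gamma)+r\ge b+r.\qedhere
\]
\end{proof}

\begin{remark}
What separates these results from Conjecture \ref{po}, for $G\neq1$, is
condition (S1). In a general decomposition $K_i-\inte W$ may need 1-handles,
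although $K_i$ does not, and then $N$ may need more than $b$ normal
generators. The fiber of $\mu$ over the identity may then contain points
other than $o$, and we do not know how to count them.
\end{remark}

\begin{thebibliography}{99}
\setlength{\parskip}{0pt}

\bibitem{Ag}
I.~Agol, \emph{Ribbon concordance of knots is a partial ordering},
Comm. Amer. Math. Soc. {\bf 2} (2022), 374--379.

\bibitem{AFW}
M.~Aschenbrenner, S.~Friedl and H.~Wilton, 3-manifold groups,
\emph{EMS Series of Lectures in Mathematics}, 2015.

\bibitem{BCR}
J.~Bochnak, M.~Coste and M.-F.~Roy, Real algebraic geometry,
\emph{Ergebnisse Math.} 36, Springer, 1998.

\bibitem{BH}
A.~Borel and A.~Haefliger, \emph{La classe d'homologie fondamentale d'un
espace analytique}, Bull. Soc. Math. France {\bf 89} (1961), 461--513.

\bibitem{CC}
\emph{Conditional consequences of the proposed exotic four-spheres for
four-manifolds and solenoids}, preprint, arXiv:2612.09805.

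\bibitem{DLVW}
A.~Daemi, T.~Lidman, D.S.~Vela-Vick and C.-M.M.~Wong, \emph{Ribbon homology
cobordisms}, Adv. Math. {\bf 408} (2022); arXiv:1904.09721.

\bibitem{FL}
S.P.~Fisher and Y.~Lodha, \emph{A note on normal generation and the first
$\ell^2$-Betti number}, preprint, arXiv:2608.25988.

\bibitem{FQ}
M.H.~Freedman and F.~Quinn, Topology of 4-manifolds,
\emph{Princeton Univ. Press}, 1990.

\bibitem{FG}
L.~Funar and S.~Gadgil, \emph{On the geometric simple connectivity of open
manifolds}, Int. Math. Res. Not. (2004), no.~24, 1193--1248.

\bibitem{Ga}
S.~Gadgil, \emph{On the geometric simple-connectivity of 4-manifolds},
PhD thesis, California Institute of Technology, 1999.

\bibitem{GR}
M.~Gerstenhaber and O.S.~Rothaus, \emph{The solution of sets of equations in
groups}, Proc. Nat. Acad. Sci. USA {\bf 48} (1962), 1531--1533.

\bibitem{Go}
C.McA.~Gordon, \emph{Ribbon concordance of knots in the 3-sphere},
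Math. Ann. {\bf 257} (1981), 157--170.

\bibitem{Iv}
S.V.~Ivanov, \emph{A six-cell counterexample to Wall's D(2) problem and its
covers}, preprint, arXiv:2612.00660.

\bibitem{Le}
J.P.~Levine, \emph{Link concordance and algebraic closure, II},
Invent. Math. {\bf 96} (1989), 571--592.

\bibitem{Lu}
W.~L\"uck, $L^2$-invariants: theory and applications to geometry and
$K$-theory, \emph{Ergebnisse Math.} 44, Springer, 2002.

\bibitem{OA1}
OpenAI, \emph{The Kervaire theorem for groups}, preprint, September 2026,
\texttt{github.com/openai/math}.

\bibitem{OA2}
OpenAI, \emph{Nonsingular systems of equations over arbitrary groups},
preprint, October 2026, \texttt{github.com/openai/math}.

\bibitem{OT}
D.~Osin and A.~Thom, \emph{Normal generation and $\ell^2$-Betti numbers of
groups}, Math. Ann. {\bf 355} (2013), 1331--1347.

\bibitem{St}
J.~Stallings, \emph{Homology and central series of groups},
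J. Algebra {\bf 2} (1965), 170--181.

\end{thebibliography}
\end{document}
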